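\documentclass[11pt]{amsart}

\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{maintheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{qst}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Co}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\orb}{{\mathrm{orb}}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SOr}{\mathrm{SO}}
\newcommand{\SUr}{\mathrm{SU}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Fix}{\mathrm{Fix}}

\title{The maximal connectivity of a bad orbifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lange and Radeschi stated that a $2\lfloor n/2\rfloor$-connected orbifold of dimension $n\geq 2$ is a manifold. We show that this is true for $n\leq 5$ and false for every $n\geq 6$. We give a short proof of the optimal statement, in which $4\lfloor n/2\rfloor-5$ replaces $2\lfloor n/2\rfloor$ for $n\geq 6$. The counterexamples arise from flat orbifolds by attaching one $2$-handle. The same construction gives compact $(n-3)$-connected bad $n$-orbifolds, and so reproves the existence theorem of Lange and Radeschi with about twice the connectivity.
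\end{abstract}

\maketitle

\section{Introduction}

An orbifold is locally the quotient of Euclidean space by a finite group. Its homotopy groups are those of a classifying space which keeps track of these finite groups. Following Thurston \cite{Thu79}, one calls an orbifold \emph{bad} if no manifold covers it. For a simply connected orbifold this just means that there is a singular point. Since the classifying space of a nontrivial finite group is far from contractible, one expects a singular point to limit the connectivity.

Answering a question of Davis \cite{Da11}, Lytchak \cite{Ly13} confirmed this expectation: no bad $n$-orbifold is $(2n-2)$-connected. The three main theorems of Lange and Radeschi \cite{LR23} go further and assert the following.\footnote{Statement numbers and comments on proofs refer to the arXiv version of \cite{LR23}.}
\begin{enumerate}
\item[(I)] For $n\geq 2$, every $2\lfloor n/2\rfloor$-connected $n$-orbifold is a manifold.
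\item[(II)] For $m\geq 3$, a compact $(2m-2)$-connected orbifold is a manifold if its dimension is $2m$, and also if its dimension is $2m+1$ and $m$ is not a power of $2$.
\item[(III)] In each dimension $n\geq 4$, some compact bad orbifold is $\lfloor n/2-1\rfloor$-connected.
\end{enumerate}

The principal assertion (I) cannot be proved as it stands, because it is false for all $n\geq 6$. We prove the strongest bound that is true.

\begin{maintheorem}\label{thm:bound}
Let $n\geq 2$ and $m=\lfloor n/2\rfloor$. Every $\max\{2m,4m-5\}$-connected $n$-orbifold is a manifold.
\end{maintheorem}

For $n\leq 5$ this is exactly (I). For larger $n$ the hypothesis cannot be weakened.

\begin{maintheorem}\label{thm:open}
For every $m\geq 2$ there are $(4m-6)$-connected bad orbifolds of dimensions $2m$ and $2m+1$.
\end{maintheorem}

As $4m-6\geq 2m$ for $m\geq 3$, these examples refute (I), and they show that Lytchak's bound is optimal up to an additive constant. The first counterexample is a noncompact $6$-connected $6$-orbifold whose singular set is an open M\"obius band with local group $\Z_5$. Non-orientability is essential here: (I) does hold for orbifolds with orientable strata, see Proposition \ref{prp:orientable}.

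Taking boundaries in the same construction gives a short proof of (III) in a stronger form.

\begin{maintheorem}\label{thm:compact}
For every $n\geq 4$ there is a compact $(n-3)$-connected bad $n$-orbifold.
\end{maintheorem}

This refutes the odd-dimensional half of (II). The even-dimensional half is neither proved nor refuted here. Its proof in \cite{LR23} depends on the step discussed in Section \ref{sub:LR}.

The proof of Theorem \ref{thm:bound} rests on one fact: the Euler class of a fixed point free representation of $\Z_p$ is not nilpotent. We realize this class, or its square, as the restriction of a Stiefel--Whitney class, a Thom class or a Pontryagin class of the orbifold. In contrast to \cite{LR23}, we need no Steenrod operations, no removal of strata, and no theorem on cohomology in infinitely many degrees. In the examples, one explicit handle replaces the stably parallelizable lens spaces and the surgery up to the middle dimension used there.

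Several ingredients have been used before. Local groups are detected by characteristic classes in \cite[Lemma~3.2]{LW16}, \cite{ALR21} and \cite[Lemma~4.1]{LR23}. The ideas of excluding strata of odd codimension and of using the Euler class of a stratum are taken from \cite{LR23}. The homology computation behind our examples is the one familiar from Swan's work on the $p$-period \cite{Sw60}. Killing a normal generator of the fundamental group by one surgery is a standard device in knot theory \cite{Ke65,CS76}.

\subsection{Summary of the results}
As in \cite{LR23}, write $\kappa(n)$ for the highest connectivity of a bad $n$-orbifold, and $\kappa_c(n)$ for that of a compact one. The values of both functions are asked for in \cite[Question~1.1]{LR23}.

\begin{maintheorem}[Values of $\kappa$ and bounds for $\kappa_c$]\label{thm:summary} We have
\begin{enumerate}
\item $\kappa(2)=\kappa(3)=1$ and $\kappa(4)=\kappa(5)=3$,
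\item $\kappa(n)=4\lfloor n/2\rfloor-6$ for $n\geq 6$,
\item $n-3\leq\kappa_c(n)\leq n-1$ for $n\geq 4$.
\end{enumerate}
\end{maintheorem}

This combines Theorems \ref{thm:bound}--\ref{thm:compact} with the known examples in Section \ref{sub:low}. The upper bound in (3) holds because a compact oriented orbifold has a rational fundamental class. In particular, $\kappa_c(n)<\kappa(n)$ for $n=6$ and for all $n\geq 8$.

\subsection{Structure of the paper}
Section \ref{sec:prelim} fixes notation and locates the gap in the proof of (I). Theorems \ref{thm:open} and \ref{thm:compact} are proved in Section \ref{sec:examples}, and Theorem \ref{thm:bound} in Section \ref{sec:obstructions}. These two sections are independent of each other.

\medskip

The following question remains. For even $n$ it is the surviving half of (II).

\begin{qst}
Is $\kappa_c(n)=n-3$ for all $n\geq 5$?
\end{qst}

\section{Preliminaries}\label{sec:prelim}

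\subsection{Orbifolds}
Our orbifolds are smooth and effective, and they have no boundary unless we say so. Near a point $x$, an $n$-orbifold $\Orb$ has a chart $\R^n/\Gamma_x$ with a finite \emph{local group} $\Gamma_x\subset\Or(n)$. The point is \emph{regular} if $\Gamma_x$ is trivial, and $\Orb$ \emph{is a manifold} if all points are regular. The \emph{stratum} $\Sigma_l$ consists of the points $x$ for which $\Fix(\Gamma_x)\subset\R^n$ has codimension $l$. It is a manifold of dimension $n-l$, given by $\Fix(\Gamma_x)$ in the chart at $x\in\Sigma_l$.

Simply connected orbifolds are orientable, so we only consider oriented ones. After choosing a Riemannian metric, the oriented orthonormal frames form a manifold $\Fr(\Orb)$ with an action of $\SOr(n)$. Over the chart at $x$ it is $\R^n\times_{\Gamma_x}\SOr(n)$, so $\Gamma_x$ is the stabilizer of a frame at $x$. The \emph{classifying space} of $\Orb$ is
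\[
B\Orb=\Fr(\Orb)\times_{\SOr(n)}E\SOr(n).
\]
Any other presentation of $\Orb$ as an almost free quotient gives the same homotopy type \cite[Proposition~1.51]{ALR07}. Connectivity and the groups $H_*^\orb(\Orb)$ and $H^*_\orb(\Orb)$ always refer to $B\Orb$, with integer coefficients unless indicated. The same definitions apply if $\Orb$ has a boundary.

The projection $B\Orb\to\Orb$ has fibre $B\Gamma_x$ over $x$. We write $BA$ for the preimage of a subset $A\subset\Orb$, and we use two standard properties.
\begin{enumerate}
\item[(a)] The projection is an isomorphism in rational cohomology \cite[Section~2.1]{ALR07}. Hence $H_i^\orb(\Orb)$ is a torsion group for $i>n$.
\item[(b)] Over the regular part the projection is a bundle with contractible fibre. Hence, if a handle $H=D^i\times D^j$ in the regular part meets a closed set $A$ in $S^{i-1}\times D^j$, then up to homotopy $B(A\cup H)$ is $BA$ with one $i$-cell attached.
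\end{enumerate}

\subsection{The argument of Lange and Radeschi}\label{sub:LR}
The proof of (I) in \cite[Section~4]{LR23} first reduces to an orbifold with a single singular stratum $\Sigma_{2k}$. It then uses the integral Gysin sequence of the normal sphere bundle of $\Sigma_{2k}$ to produce a nonzero class in $H^{2k}_\orb(\Orb)$. This sequence requires an orientation of the bundle. But a stratum of a simply connected orbifold need not be orientable, and then its normal bundle is not orientable either. This is what happens in the examples of Theorem \ref{thm:open}.

A preprint version of \cite{Ly13} (arXiv:1110.0590, Proposition~1.2) also asserts that $n$-connected $n$-orbifolds are manifolds, on the grounds that the tangent bundle over an $n$-connected $B\Orb$ is trivial. In our counterexamples this bundle has a nonzero Pontryagin class in a degree above $n$, by the proof of Lemma \ref{lem:char}.

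\section{Examples \& Constructions}\label{sec:examples}

\subsection{Examples up to dimension five}\label{sub:low}
A $2$-sphere with one cone point is simply connected and bad. In dimension $4$ we recall the example of \cite[Proposition~3.2]{LR23}, see also \cite[p.~154]{GG88}. The irreducible representation of $\SUr(2)$ on $\Co^4$ has weights $\pm1,\pm3$. So the action on $S^7$ is almost free, and it fails to be free exactly on a $2$-parameter family of $3$-spheres. The quotient is a singular $4$-orbifold $\Orb$, which is $3$-connected by the homotopy fibration $\SUr(2)\to S^7\to B\Orb$. Products with $\R$ give the examples needed for Theorem \ref{thm:summary} in dimensions $3$ and $5$.

\subsection{Highly connected examples from one handle}
Fix $k\geq 1$. By Dirichlet's theorem there is a prime $p\equiv 1 \pmod{2k}$. Choose an integer $r$ of multiplicative order exactly $2k$ modulo $p$, so that $r^k\equiv-1\pmod p$, and set
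\[
G=\langle a,t\mid a^p=1,\ tat^{-1}=a^r\rangle=\Z_p\rtimes\Z .
\]
For the $6$-dimensional counterexample one can take $k=2$, $p=5$ and $r=2$.

\begin{lem}\label{lem:group}
The space $X$ obtained from $K(G,1)$ by attaching a $2$-cell along $t$ is $(4k-2)$-connected.
\end{lem}

\begin{proof}
The group $\pi_1(X)=\langle a\mid a^p=a^{r-1}=1\rangle$ is trivial, since $r\not\equiv1\pmod p$.

In positive degrees, $H_q(\Z_p)$ is zero for even $q$ and is $\Z_p$ for $q=2i-1$. The automorphism $\varphi(a)=a^r$ acts on $H^*(\Z_p)=\Z[u]/(pu)$, $\deg u=2$, by $u\mapsto ru$. So it acts by $r^i$ on $H^{2i}(\Z_p)$, and hence on $H_{2i-1}(\Z_p)$. As $r^i\not\equiv1\pmod p$ for $0<i<2k$, the map $\varphi_*-1$ is bijective on $H_q(\Z_p)$ for $1\leq q\leq 4k-2$.

Now $K(G,1)$ is the mapping torus of $\varphi$ on $K(\Z_p,1)$, so there is an exact sequence \cite[Example~2.48]{Ha02}
\[
H_q(\Z_p)\xrightarrow{\varphi_*-1}H_q(\Z_p)\to H_q(G)\to H_{q-1}(\Z_p)\xrightarrow{\varphi_*-1}H_{q-1}(\Z_p).
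\]
It shows that $H_q(G)=0$ for $2\leq q\leq 4k-2$, and that $H_1(G)$ is infinite cyclic with generator $t$. The $2$-cell therefore kills $H_1$ and changes no other homology group. The Hurewicz theorem finishes the proof.
\end{proof}

We now realize $X$ by an orbifold whose dimension can be as small as $2k+2$.

\begin{prp}\label{prp:handle}
For every $d\geq 2k+1$ there is a compact oriented $(d+1)$-orbifold $Z$ with boundary such that
\begin{enumerate}
\item both $\partial Z$ and the interior of $Z$ contain singular points,
\item $Z$ is $(4k-2)$-connected,
\item the pair $(BZ,B\partial Z)$ is $(d-2)$-connected.
\end{enumerate}
\end{prp}

\begin{proof}
Let $\zeta=e^{2\pi i/p}$, let $\sigma$ be a hyperplane reflection of $\R^{d-2k}$, and let $D^d$ be the closed unit ball in $\Co^k\times\R^{d-2k}$. Define isometries of $D^d\times\R$ by
\begin{align*}
a(z_1,\dots,z_k,y,s)&=(\zeta z_1,\zeta^{r}z_2,\dots,\zeta^{r^{k-1}}z_k,\ y,\ s),\\
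t(z_1,\dots,z_k,y,s)&=(z_2,\dots,z_k,\bar z_1,\ \sigma y,\ s+1).
\end{align*}
Since $\zeta^{r^k}=\bar\zeta$, we have $ta=a^rt$, so this is an action of $G$. It is proper and cocompact because $t$ translates $s$. It preserves orientation, because $t$ reverses the orientations of both $\Co^k$ and $\R^{d-2k}$. The only nontrivial elements with fixed points are the nontrivial powers of $a$, and each of them fixes exactly the set $\{z=0\}$. Thus
\[
Y=(D^d\times\R)/G
\]
is a compact oriented orbifold with boundary. As $d>2k$, it has singular points both in its interior and on its boundary.

The frame bundle of $Y$ is $(D^d\times\R\times\SOr(d+1))/G$. With $E=E\SOr(d+1)$ this gives
\[
BY=(D^d\times\R\times E)/G,\qquad B\partial Y=(S^{d-1}\times\R\times E)/G,
\]
where $G$ acts on $E$ through the linear parts of its elements. The action on the product is free. So $BY$ is a $K(G,1)$, and the pair $(BY,B\partial Y)$ is $(d-1)$-connected.

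The linear part of $t$ fixes the point $v\in S^{d-1}$ with $z_1=\dots=z_k=1/\sqrt k$ and $y=0$. The line $\{v\}\times\R$ therefore projects to an embedded circle in the regular part of $\partial Y$, and this circle represents $t$. Its normal bundle in $\partial Y$ is trivial, since $\partial Y$ is oriented. Attach a handle $H=D^2\times D^{d-1}$ along a thin tubular neighbourhood of the circle, smooth the corners, and call the result $Z=Y\cup H$. The singular set is untouched, so (1) holds. By (b) we have $BZ\simeq X$, so (2) follows from Lemma \ref{lem:group}.

For (3), consider the subset $T=\partial Z\cup H=\partial Y\cup H$ of $Z$. As $H$ meets $\partial Z$ in $D^2\times S^{d-2}$, the space $BT$ is, up to homotopy, $B\partial Z$ with one $(d-1)$-cell attached. As $(BY,B\partial Y)$ is $(d-1)$-connected, the space $BZ=BT\cup_{B\partial Y}BY$ is, up to homotopy, $BT$ with cells of dimension at least $d$ attached. This proves (3).
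\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open}]
Take $k=m-1$ and $d=2k+1$. The interior $\Orb$ of $Z$ has dimension $2m$, and it is $(4m-6)$-connected since $B\Orb\simeq BZ$. It is simply connected and has singular points, so it is bad. In dimension $2m+1$ take $\Orb\times\R$.
\end{proof}

The singular set of this $\Orb$ is the quotient of $(-1,1)\times\R$ by $(y,s)\mapsto(-y,s+1)$, an open M\"obius band.

\begin{proof}[Proof of Theorem \ref{thm:compact}]
Take $d=n$ and $k=\lfloor(n-1)/2\rfloor$. Then $4k-2\geq 2n-6\geq n-3$. By (2) and (3), the compact $n$-orbifold $\partial Z$ is $(n-3)$-connected. In particular it is simply connected, and so it is bad by (1).
\end{proof}

\begin{rem}
For $n=2k+1$ the singular set of $\partial Z$ is a circle, so the odd-dimensional half of (II) fails for a second reason. The boundary of a tube around this circle is the mapping torus of $t^2$ on the lens space $S^{2k-1}/\Z_p$. Its monodromy $a\mapsto a^{r^2}$ is nontrivial for $k\geq 2$, whereas the proof of \cite[Proposition~4.6]{LR23} takes such a boundary to be homotopy equivalent to a product.
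\end{rem}

\section{Characteristic classes \& Obstructions}\label{sec:obstructions}

Let $\Orb$ be an oriented $n$-orbifold, and let $C\subset\Gamma_x\subset\SOr(n)$ be a subgroup of prime order $p$. A frame $f$ at $x$ with stabilizer $\Gamma_x$ defines a map
\[
j\colon BC=E\SOr(n)/C\to B\Orb,\qquad [b]\mapsto[f,b].
\]
The representation $W=\Fix(C)^\perp$ is a sum of $k\geq 1$ nontrivial complex characters. For $p=2$ this uses that $C$ preserves orientation. We denote the associated vector bundle over $BC$ by $W$ as well. In $H^*(BC)=\Z[u]/(pu)$, the Euler class of a nontrivial character is a nonzero multiple of $u$. Hence
\begin{equation}\label{eq:euler}
e(W)=c\,u^k\qquad\text{with } c\not\equiv0\pmod p.
\end{equation}
The standard facts on characteristic classes used below can be found in \cite[\S9 and \S15]{MS74}.

\begin{lem}\label{lem:char}
In this situation $H^{4k}_\orb(\Orb)\neq0$. If $p=2$, then also $H^{2k}_\orb(\Orb;\Z_2)\neq0$.
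\end{lem}

\begin{proof}
Let $T\Orb$ be the vector bundle classified by the projection $B\Orb\to B\SOr(n)$. Then $j^*T\Orb$ is the sum of $W$ and a trivial bundle. By \eqref{eq:euler},
\[
j^*p_k(T\Orb)=p_k(W)=e(W)^2\neq0.
\]
If $p=2$, then $j^*w_{2k}(T\Orb)$ is the reduction of $u^k$ modulo $2$, which is nonzero.
\end{proof}

For an orientable singular stratum, the class $e(W)$ itself comes from $\Orb$.

\begin{lem}\label{lem:thom}
Suppose that the singular set of an oriented orbifold $\Orb$ is a single nonempty stratum $\Sigma_{2k}$, and that this manifold is orientable. Then $H^{2k}_\orb(\Orb)\neq0$.
\end{lem}

\begin{proof}
Pick a singular point $x$ and a subgroup $C\subset\Gamma_x$ of prime order. The stabilizer in $\Gamma_x$ of any $v\in\Fix(C)$ is nontrivial, so its fixed space has codimension $2k$ and must equal $\Fix(\Gamma_x)$. Thus $\Fix(C)=\Fix(\Gamma_x)$, and $W$ is the normal space of the stratum in the chart at $x$.

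The preimage $N\subset\Fr(\Orb)$ of the singular set is an invariant submanifold of codimension $2k$ and a closed subset. Its normal spaces are those of the stratum in the charts. So orientations of $\Orb$ and $\Sigma_{2k}$ orient its normal bundle invariantly. The Borel construction turns an invariant tubular neighbourhood of $N$ into an oriented vector bundle $\nu$ over $B\Sigma_{2k}$. By excision, the Thom class of $\nu$ lies in $H^{2k}(B\Orb,B\Orb\setminus B\Sigma_{2k})$. Its image $\tau\in H^{2k}(B\Orb)$ restricts to $e(\nu)$ on $B\Sigma_{2k}$. The map $j$ takes values in $B\Sigma_{2k}$, and $j^*\nu=W$. Hence $j^*\tau=\pm e(W)\neq0$ by \eqref{eq:euler}.
\end{proof}

We also need a classical parity observation, which goes back to Burnside.

\begin{lem}\label{lem:parity}
If $\Gamma\subset\Or(n)$ has odd order, then $\Fix(\Gamma)$ has even codimension.
\end{lem}

\begin{proof}
The nontrivial elements fall into pairs $g\neq g^{-1}$ with equal traces. So
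\[
|\Gamma|\cdot\dim\Fix(\Gamma)=\sum_{g\in\Gamma}\operatorname{tr}g=n+2s
\]
with an algebraic integer $s$. Being rational, $s$ is an integer. Now reduce modulo $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Let $\Orb$ be a $\max\{2m,4m-5\}$-connected $n$-orbifold. It is simply connected, so we can orient it. Suppose that it has a singular point.

Let $C$ be any subgroup of prime order of any local group, and let $2k\leq 2m$ be the codimension of $\Fix(C)$. As $H^{2k}_\orb(\Orb;\Z_2)=0$, Lemma \ref{lem:char} shows that $C$ has odd order.

We claim that $k=m$. Otherwise $4k-1\leq 4m-5$, so $H_{4k-1}^\orb(\Orb)=0$, and the universal coefficient theorem gives
\[
H^{4k}_\orb(\Orb)=\operatorname{Hom}(H_{4k}^\orb(\Orb),\Z).
\]
If $4k\leq n$, then $4k\leq 2m$ and $H_{4k}^\orb(\Orb)=0$. If $4k>n$, then $H_{4k}^\orb(\Orb)$ is torsion by (a). In both cases $H^{4k}_\orb(\Orb)=0$, contrary to Lemma \ref{lem:char}. This proves the claim.

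By Cauchy's theorem, every nontrivial local group therefore has odd order and a fixed space of codimension at least $2m$. This codimension is at most $2m+1$, and it is even by Lemma \ref{lem:parity}. So the singular set is $\Sigma_{2m}$. This is a manifold of dimension $0$ or $1$, and hence orientable. Lemma \ref{lem:thom} gives $H^{2m}_\orb(\Orb)\neq0$, which is impossible since $\Orb$ is $2m$-connected.
\end{proof}

Finally, we record that (I) is correct under the hypothesis which its proof in \cite{LR23} uses tacitly. Only here do we remove strata, as is done in that proof.

\begin{prp}\label{prp:orientable}
Let $n\geq 2$. A $2\lfloor n/2\rfloor$-connected $n$-orbifold $\Orb$ whose strata are orientable is a manifold.
\end{prp}

\begin{proof}
By Lemmas \ref{lem:char} and \ref{lem:parity}, all local groups have odd order and all nonempty strata have even codimension. Suppose that there are singular points, and let $\Sigma_{2k}$ be the nonempty singular stratum of least codimension. Then $\Orb'=\Sigma_0\cup\Sigma_{2k}$ is open in $\Orb$, and the complement of $\Fr(\Orb')$ in $\Fr(\Orb)$ is a finite union of submanifolds of codimension at least $2k+2$. By transversality,
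\[
\pi_i(B\Orb,B\Orb')=\pi_i(\Fr(\Orb),\Fr(\Orb'))=0\qquad\text{for } i\leq 2k+1.
\]
So $\Orb'$ is $2k$-connected, which contradicts Lemma \ref{lem:thom}.
\end{proof}

\end{document}
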